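\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\title{Globally Exact Uniform Asymptotics for\\ Multiple Integrals with Coalescing Saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain exact remainder terms for the uniform asymptotic expansions of exponential integrals in any number of dimensions, with or without boundaries. The phase is a polynomial or rational function with no critical points at infinity, and the results hold throughout a neighbourhood of a caustic of arbitrary type. Each cluster of critical points contributes a slowly varying vector multiplied by a matrix of special functions. We prove that these vectors satisfy a closed system of Stieltjes transforms, whose kernels involve only the special functions and constant integer matrices. It follows that the expansions of Chester--Friedman--Ursell and Bleistein are Borel summable, and that their sums reproduce the integral exactly. Iteration gives hyperasymptotic expansions of every level, with error estimates that are uniform across the caustic. We also determine the exact rate of divergence of uniform expansions at generic parameter values, and prove uniform error bounds that attain this rate up to a power of the order. Two examples are worked out.
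\end{abstract}

\section{Introduction}

The field of a short wave near a caustic is an integral with several saddle points close together. Away from the caustic each saddle has its own Poincar\'e expansion, and on the caustic there is an expansion about the degenerate saddle, but neither describes the transition. For that one uses the uniform expansions of Chester, Friedman and Ursell \cite{CFU}, Bleistein \cite{Bl66,Bl67} and Duistermaat \cite{Du}. For two saddles they take the form
\begin{equation}\label{airy}
\int \e^{-zf}g\,\d x\sim 2\pi\i\,\e^{-zc}\left(\frac{\Ai(z^{2/3}\zeta)}{z^{1/3}}\sum_{r=0}^\infty\frac{A_r}{z^r}+\frac{\Ai'(z^{2/3}\zeta)}{z^{2/3}}\sum_{r=0}^\infty\frac{B_r}{z^r}\right).
\end{equation}
For more saddles, or for saddles near a boundary, the Airy function is replaced by the canonical integral of the appropriate catastrophe. The series generally diverge, and the construction of error bounds for them is an old problem, see for example \cite{Temme}.

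For Poincar\'e expansions there is an exact theory. Berry and Howls \cite{BH91} expressed the remainder at a simple saddle through the integrals over the adjacent saddles. This led to error bounds \cite{Boyd} and, by iteration, to hyperasymptotic expansions. The theory was extended to endpoints \cite{Ho92} and to multiple integrals \cite{Ho97,DH}. Bennett, Howls, Nemes and Olde Daalhuis \cite{BHNO} treated one-dimensional integrals with saddles and endpoints of any order, that is, integrals evaluated exactly on a caustic.

The multidimensional theory has recently become a practical tool. There are now algebraic methods for finding the Stokes constants and the contributing saddles \cite{AFH,CF}, under the assumption that the saddles are non-degenerate. In applications to lensing, the hyperasymptotic expansions are supplemented near caustics by uniform approximations \cite{FCP}.

These exact results do not give uniform accuracy. At every level the accuracy is governed by the least distance between adjacent critical values, and this distance tends to zero as a caustic is approached. The aim of this paper is to give an exact theory of the uniform expansions themselves, in any dimension and for any isolated singularity. It has five main features.

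First, the remainder formula closes (Theorem \ref{thm:main}). Saddles are replaced by clusters of saddles, and the remainder for one cluster is a Stieltjes transform of the slowly varying parts of the other clusters. The exponential of the singulant is replaced by a matrix $\Psi_mK_{mn}\Psi_n^{-1}$, in which the $\Psi$'s consist of special functions and $K_{mn}$ is a constant integer matrix. Any number of clusters may degenerate at the same time.

Second, the series in \eqref{airy}, and their analogues for all the simple singularities, are Borel summable uniformly in the parameters. After summation the expansion becomes an identity.

Third, the theory is not confined to the simple singularities, for which there are canonical integrals. We construct a suitable matrix $\Psi$ for every isolated singularity, including those on edges and corners (Proposition \ref{prop:exist}).

Fourth, the formula can be iterated (Theorem \ref{thm:hyper}). The error at each level depends only on the distances between different clusters, and so it remains exponentially small across the caustic.

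Fifth, we find the exact rate at which uniform expansions diverge at generic parameter values, and we prove an error bound with this rate whose constant is uniform across the caustic (Theorem \ref{thm:bound}).

Several earlier works come close to parts of this programme. Berry and Howls found formally the leading behaviour of the late coefficients when a cluster interacts with one distant saddle in one dimension \cite{BH93}, and they approximated the remainder for a saddle adjacent to a cluster \cite{BH94}. Olde Daalhuis and Temme \cite{OT} represented the coefficients and remainders in \eqref{airy} by Cauchy integrals in the plane of integration. Expansions of late coefficients were obtained for the incomplete gamma function \cite{OD98g}, for Bessel functions \cite{HO}, and for integrals with coalescing saddles \cite{OD00}. To our knowledge, a closed system of exact remainders for clusters has not been given before, even in one dimension.

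Some of our tools come from differential equations. Solving for the slowly varying functions away from a turning point, and then reaching the turning point by Cauchy's formula, is a device of Dunster, Gil and Segura \cite{DGS}. The Cauchy--Heine transform and the splitting of a linear system into blocks are classical \cite{Si,Ba}. Sectorial block decompositions also occur in the study of Gauss--Manin systems and Frobenius manifolds \cite{Ir,Re}. Our rule for truncation is adapted from Olde Daalhuis \cite{OD98}.

The paper is arranged as follows. In Section \ref{sec2} we introduce the clusters and their comparison matrices. In Section \ref{sec3} we derive the exact remainder, and in Section \ref{sec4} we iterate it. Error bounds are proved in Section \ref{sec5}. In Section \ref{sec6} we recover the remainder of \cite{BHNO}, and in Section \ref{sec7} we treat the Pearcey integral near its caustic. Section \ref{sec8} discusses the scope of the results. Three geometric propositions are proved in the appendices.

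\section{Definitions and assumptions}\label{sec2}

\subsection{Integrals and clusters}

Let $X$ be $\CC^d$, or the complement in $\CC^d$ of an algebraic hypersurface. The boundary $Y\subset X$ is cut out by a finite, possibly empty, union of affine hyperplanes in general position. The \emph{faces} are $X$ itself and the non-empty intersections in $X$ of one or more of these hyperplanes. Let $f(x;a)$ and $g(x;a)$ be rational functions without poles on $X\times\CC^p$, and let $a$ range over a simply connected domain $A\subset\CC^p$. We study
\begin{equation}\label{int}
I(z;\sC)=\int_{\sC}\e^{-zf(x;a)}g(x;a)\,\d x,
\end{equation}
where the $d$-dimensional chain $\sC$ has its boundary in $Y$ and may run to infinity in the valleys of the integrand. The variable $z$ lies on the Riemann surface of the logarithm. The dependence on $a$ is usually suppressed.

By a \emph{critical point} we mean a critical point of the restriction of $f$ to a face, counted with its Milnor number. A face of dimension zero counts once. Our first assumption excludes critical points at infinity.
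\begin{itemize}
\item[(A1)] The critical values are bounded for $a\in A$. There is a smooth proper semialgebraic function $\lambda:X\to[0,\infty)$, and for every $T$ there is an $R$, such that for each $a\in A$ and each face $E$ the map $(f,\lambda):E\to\CC\times\RR$ is a submersion wherever $|f|\le T$ and $\lambda\ge R$.
\end{itemize}
The critical points $x^{(j)}$ then stay in a compact set. Their number $\mu$ is finite and constant, and the symmetric functions of the critical values $f_1,\dots,f_\mu$ are holomorphic in $a$.
\begin{itemize}
\item[(A2)] The set $A^\circ$ of those $a\in A$ for which $f_1,\dots,f_\mu$ are distinct is not empty.
\end{itemize}
Thus $A^\circ$ is the complement of the zero set of a holomorphic function, and it is open, dense and connected. The caustic lies in $A\setminus A^\circ$.

Assumption (A1) holds, locally in $a$, if $d=1$ and $f$ has a pole of constant order at infinity and at each deleted point. It also holds if $X=\CC^d$, $Y$ consists of coordinate hyperplanes, and the leading part of $f$ for some positive rational weights has no critical point except the origin on any face. (Rescale to a weighted unit sphere and use Euler's identity.) This covers generic polynomials of any degree and all the canonical diffraction integrals. If linear terms are of lower order, (A2) can be arranged by adding a small linear form to $f$ and including its coefficients among the parameters.
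\begin{itemize}
\item[(A3)] For all $a\in A$ the critical values lie in the interiors of disjoint, compact, strictly convex sets $D_1,\dots,D_q$ with smooth boundaries. At least one real $\theta$ is \emph{clear}, meaning that no line parallel to $\e^{-\i\theta}$ meets two of these sets.
\end{itemize}
Locally this is no restriction: near any $a_0$ we may take small discs about the distinct critical values at $a_0$. The clear directions form an open set with period $\pi$.

The critical points with $f_j\in D_n$ form the $n$th \emph{cluster}. We write $j\in n$ for them, and denote their number by $\mu_n$. If $x^{(j)}$ belongs to a face of codimension $c_j$, we put
\[
b_j=\frac{d+c_j}{2},\qquad \beta_n=\sum_{j\in n}b_j,\qquad \beta=\max_n\beta_n .
\]
A pair $(\theta,a)$ is \emph{regular} if $a\in A^\circ$ and no line parallel to $\e^{-\i\theta}$ contains two critical values.

Throughout, an estimate is \emph{uniform} if it holds with one constant when $a$ lies in a compact subset of $A$ and all phases lie in a bounded interval. The compact set may meet the caustic. The letter $C$ denotes such constants, and $|\cdot|$ denotes the norm of a vector or matrix.

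\subsection{Cycles and thimbles}

By (A1) and Thom's isotopy lemma, $(x,a)\mapsto(f,a)$ is a locally trivial fibration away from the critical values, compatible with the faces. Over $|f|\le T$ the region $\lambda>R$ may be discarded without changing homology. We shall use four standard consequences; see \cite{Pham}, \cite{DH} and \cite[Vol.~II]{AGV}.

\medskip\noindent
(F1) For large $T$ the groups $H_d(X,Y\cup\{\re(\e^{\i\theta}f)>T\})$ are free of rank $\mu$. They form a local system over $(\theta,a)\in\RR\times A$, and we identify them with a single group $V$. For $\sC\in V$ the integral \eqref{int} is holomorphic in $(z,a)$, and $I(z\e^{2\pi\i};\sC)=I(z;M\sC)$, where $M$ is the monodromy. As $z\to0$ it is uniformly bounded by a fixed power of $1/|z|$.

Here $\sC$ is represented by a compact chain together with a tube over a ray in the plane of $s=f$. The tube contributes $\int\e^{-zs}J(s)\,\d s$, where $J$ is a period of $g\,\d x/\d f$. By the regularity theorem \cite{De}, $J$ grows at most as a power of $s$. This growth is uniform in $a$. Indeed, $J$ is a finite sum of terms $s^\alpha(\log s)^kJ_{\alpha k}(s;a)$ with $J_{\alpha k}$ single-valued, and by Baire's theorem the order of the pole of $J_{\alpha k}$ at infinity is bounded.

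\medskip\noindent
(F2) For regular $(\theta,a)$ the thimbles $\sP_j=\sP_j(\theta,a)$, which lie over the rays $f_j+\e^{-\i\theta}[0,\infty)$, form a basis of $V$. Up to orientation they are locally constant in $(\theta,a)$. We orient them near $x^{(j)}$ continuously in $\theta$. The Morse lemma and Watson's lemma give
\begin{equation}\label{watson}
I(z;\sP_j)=z^{-b_j}\e^{-zf_j}\left(t_j+\OO(1/z)\right),\qquad |\arg z-\theta|\le\tfrac{\pi}{2},
\end{equation}
where $t_j$ is a non-zero multiple of $g(x^{(j)})$. The implied constant is locally bounded on the set of regular pairs, but it need not be bounded near the caustic.

\medskip\noindent
(F3) Let $\partial_\theta D_n$ be the closed arc through which rays of direction $\e^{-\i\theta}$ leave $D_n$. The groups
\[
H_d\left(f^{-1}D_n,\ (Y\cap f^{-1}D_n)\cup f^{-1}\partial_\theta D_n\right)
\]
also form a local system. This gives a group $V_n$ of rank $\mu_n$, with monodromy $M_n$. For regular $(\theta,a)$ the truncated thimbles $\gamma_j=\sP_j\cap f^{-1}D_n$, $j\in n$, form a basis of $V_n$. We denote the dual basis by $\gamma_j^*$, and define $\iota_n^\theta:V_n\to V$ by $\iota_n^\theta\gamma_j=\sP_j$. Then
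\begin{equation}\label{mono}
V=\bigoplus_n\iota_n^\theta V_n,\qquad M\iota_n^{\theta+2\pi}=\iota_n^\theta M_n .
\end{equation}
If $\theta$ is clear, $\iota_n^\theta$ simply prolongs a cycle over a half-strip that is free of critical values. It is then defined for all $a\in A$, is independent of $a$, and is locally constant in $\theta$.

\medskip\noindent
(F4) Let $a\in A^\circ$, let $(\theta_*,a)$ fail to be regular, and let $\pm$ refer to values of $\theta$ just above and just below $\theta_*$. There are integers $\kappa_{ij}$, the Stokes constants, such that for $j\in n$
\begin{equation}\label{PL}
\sP_j^+=\sP_j^--\sum_i\kappa_{ij}\sP_i^-,\qquad \gamma_j^+=\gamma_j^--\sum_{i\in n}\kappa_{ij}\gamma_i^- .
\end{equation}
Both sums are restricted to $\e^{\i\theta_*}(f_i-f_j)>0$. The first identity is the Picard--Lefschetz formula, and it holds already over a thin neighbourhood of the ray from $f_j$. The second follows by excision, because a ray that has left the convex set $D_n$ does not return.

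\medskip
The same constants occur in both parts of \eqref{PL}. Hence those internal to the cluster cancel in the difference
\begin{equation}\label{cancel}
(\iota_n^--\iota_n^+)\gamma_j^+=\sum_{i\notin n}\kappa_{ij}\sP_i^- .
\end{equation}
We also need a bound that, unlike \eqref{watson}, survives at the caustic. It is proved in Appendix \ref{appA}.

\begin{proposition}\label{prop:thimble}
Let $(\theta,a)$ range over the regular pairs with $\theta$ bounded and $a$ in a compact subset of $A$. Then $\sP_j$, $\gamma_j$ and $\kappa_{ij}$ take only finitely many values. For every $\varepsilon>0$ we have, uniformly,
\[
|I(z;\sP_j)|\le C|\e^{-zf_j}|,\qquad |z|\ge1,\quad|\arg z-\theta|\le\tfrac\pi2-\varepsilon .
\]
\end{proposition}

\subsection{Stokes matrices between clusters}

Choose an increasing sequence of clear directions $\theta_l$, $l\in\mathbb Z$, with $\theta_{l+L}=\theta_l+2\pi$ and $\theta_{l+1}-\theta_l<\pi$. Choose also an increasing sequence $\tau_l$ with
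\begin{equation}\label{tau}
\theta_{l+1}-\tfrac\pi2<\tau_l<\theta_l+\tfrac\pi2,\qquad \tau_{l+L}=\tau_l+2\pi ,
\end{equation}
for example the midpoints of the intervals $(\theta_l,\theta_{l+1})$. We abbreviate a superscript $\theta_l$ to $l$.

For $m\ne n$ the convex set $D_m-D_n$ meets none of the lines $\RR\e^{-\i\theta_l}$. It therefore lies in exactly one of the sectors $\theta_l<-\arg s<\theta_{l+1}$ with $1\le l\le L$, whose index we call $l(m,n)$. Each sector is a convex cone not containing $0$. Consequently, for fixed $l$, the relation $l(m,n)=l$ is a strict partial order on the clusters.

Fix $a\in A^\circ$ and apply \eqref{cancel} at each non-regular direction between $\theta_l$ and $\theta_{l+1}$. Every step is block unipotent for this partial order, and hence so is their product. Thus there are integer matrices $K_{mn}:V_n\to V_m$ with
\begin{equation}\label{K}
\iota_n^{l}-\iota_n^{l+1}=\sum_{m:\ l(m,n)=l}\iota_m^lK_{mn},\qquad 1\le l\le L .
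\end{equation}
By (F3) they do not depend on $a$. We call $m$ \emph{adjacent} to $n$ if $K_{mn}\ne0$. The modulus of the singulant is replaced by
\begin{equation}\label{delta}
\delta_{mn}(a)=\min_{i\in m,\ j\in n}\re\left(\e^{\i\tau_{l(m,n)}}(f_i-f_j)\right).
\end{equation}
By \eqref{tau} and compactness of the $D_n$, all the $\delta_{mn}$ exceed a constant $\delta>0$. If both clusters have collapsed to points and $\tau_{l(m,n)}$ is their Stokes direction, then $\delta_{mn}=|f_i-f_j|$.

\subsection{Comparison matrices}

The following definition lists the properties of the Airy functions in \eqref{airy} that we need.

\begin{definition}
A \emph{comparison matrix} for the $n$th cluster is an invertible linear map $\Psi_n(z;a):V_n\otimes\CC\to\CC^{\mu_n}$, holomorphic in $z$ and in $a\in A$, with these properties.
\begin{itemize}
\item[(C1)] $\Psi_n(z\e^{2\pi\i})=\Psi_n(z)M_n$.
\item[(C2)] As $z\to0$, both $\Psi_n$ and $\Psi_n^{-1}$ are uniformly bounded by a fixed power of $1/|z|$.
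\item[(C3)] For regular $(\theta,a)$, the matrix $S^\theta$ with columns $z^{b_j}\e^{zf_j}\Psi_n\gamma_j$, $j\in n$, has an invertible limit as $z\to\infty$ in $|\arg z-\theta|\le\frac\pi2$. The convergence is uniform on a neighbourhood of $a$.
\item[(C4)] Uniformly over all regular pairs, $|\Psi_n\gamma_j|\le C|\e^{-zf_j}|$ for $|z|\ge1$ and $|\arg z-\theta|\le\frac\pi4$.
\end{itemize}
\end{definition}

These conditions involve only the critical values and thimbles of the cluster itself. They do not involve $g$ or the behaviour of $f$ elsewhere. For a single non-degenerate critical point we may take $\Psi_n=z^{-b_j}\e^{-zf_j}$.

Suppose next that at $a=a_0$ the cluster collapses to one point, at which $f$ has a simple singularity in the sense of Arnold \cite{AGV,Ar}. The point lies either off the boundary ($c=0$) or on exactly one hyperplane ($c=1$). This includes the types $A_\mu$, $D_\mu$, $E_6$, $E_7$, $E_8$, $B_\mu$, $C_\mu$, $F_4$, and so all elementary catastrophes and all one-dimensional singularities. The normal form $F_0(y)$, with boundary $y_1=0$ if $c=1$, is weighted homogeneous of degree $1$. The algebra
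\begin{equation}\label{alg}
\CC[y]/(y_1^c\,\partial_1F_0,\partial_2F_0,\dots,\partial_dF_0)
\end{equation}
has a basis of monomials $\phi=(\phi_1,\dots,\phi_{\mu_n})^{T}$, all of weight less than $1$. By the versality theorem there are, for $a$ near $a_0$, local coordinates $y(x;a)$ respecting the boundary and a holomorphic map $\zeta(a)$ such that
\begin{equation}\label{versal}
f(x;a)=F(y;\zeta(a)),\qquad F(y;\zeta)=F_0(y)+\sum_\alpha\zeta_\alpha\phi_\alpha(y).
\end{equation}

\begin{proposition}\label{prop:canon}
Suppose that $\zeta(a)$ is holomorphic in all of $A$, as it is when $A$ is small. Then \eqref{versal} identifies $V_n$ with the group of cycles for $F$, and the canonical integrals
\begin{equation}\label{canon}
\Psi_n(z)\gamma=\int_\gamma\e^{-zF(y;\zeta(a))}\phi(y)\,\d y
\end{equation}
form a comparison matrix on $A$.
\end{proposition}

\begin{proposition}\label{prop:exist}
Whatever the singularities of $f(\,\cdot\,;a_0)$ may be, every cluster has a comparison matrix on some neighbourhood of $a_0$.
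\end{proposition}

The proofs are in Appendices \ref{appB} and \ref{appC}. By the second proposition, everything that follows applies near every parameter value under (A1) and (A2) alone.

\section{Derivation of the exact uniform remainder}\label{sec3}

Fix comparison matrices $\Psi_1,\dots,\Psi_q$ on $A$, and regard $I(z)=I(z;\,\cdot\,)$ as a linear form on $V$. The \emph{slowly varying part} of the $n$th cluster is the row vector
\begin{equation}\label{P}
P_n^\theta(z)=I(z)\,\iota_n^\theta\,\Psi_n(z)^{-1}.
\end{equation}
For clear $\theta$ it is holomorphic in $z$ and in $a\in A$. By \eqref{mono}, every cycle can be written as $\sC=\sum_n\iota_n^\theta\gamma^{(n)}$, and then
\begin{equation}\label{decomp}
I(z;\sC)=\sum_{n=1}^qP_n^\theta(z)\Psi_n(z)\gamma^{(n)} .
\end{equation}
Define the kernels
\[
\Omega_{mn}(u)=\Psi_m(u)K_{mn}\Psi_n(u)^{-1},
\]
and fix an integer $\nu\ge0$ such that all the products $|I|\,|\Psi_n^{-1}|$ and $|\Psi_m|\,|\Psi_n^{-1}|$ are uniformly $\OO(|z|^{-\nu})$ as $z\to0$. Our main result is the following.

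\begin{theorem}\label{thm:main}
There are row vectors $p_{n,r}(a)$, holomorphic in $A$, such that for every $a\in A$, every integer $N>\nu$ and all $z$ with $\tau_{l-1}<\arg z<\tau_l$,
\begin{equation}\label{exp}
P_n^l(z)=\sum_{r=0}^{N-1}\frac{p_{n,r}}{z^r}+R^l_{n,N}(z),
\end{equation}
where
\begin{equation}\label{rem}
R^l_{n,N}(z)=\frac{z^{1-N}}{2\pi\i}\sum_{m\ne n}\int_0^{\infty\e^{\i\tau_{l(m,n)}}}\frac{u^{N-1}}{z-u}\,P_m^{l(m,n)}(u)\,\Omega_{mn}(u)\,\d u .
\end{equation}
The series $\sum_rp_{n,r}z^{-r}$ is uniformly Borel summable in every clear direction $\theta$, with sum $P_n^\theta$. If $\Psi_n$ is given by \eqref{canon}, the $p_{n,r}$ are the coefficients of the classical uniform expansion.
\end{theorem}

When every cluster is a single non-degenerate saddle, $\Omega_{mn}(u)$ is a multiple of $\e^{-u(f_m-f_n)}$, and \eqref{rem} is the formula of \cite{BH91,Ho97}. In general the factors in \eqref{P} contain exponentials of different sizes, and the first task is to show that they cancel. We do this away from the caustic and then apply the following lemma.

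\begin{lemma}\label{lem:max}
A family of holomorphic functions on $A$ that is locally bounded on $A^\circ$ is locally bounded on $A$.
\end{lemma}

\begin{proof}
Given $a_0$, choose a complex line through $a_0$ on which the function defining $A\setminus A^\circ$ does not vanish identically near $a_0$. A small circle about $a_0$ in this line lies in $A^\circ$. Its small translates stay in a compact subset of $A^\circ$, and the discs that they bound cover a neighbourhood of $a_0$. The maximum principle on these discs gives the result.
\end{proof}

It follows that comparison matrices are essentially unique. If $\Psi_n$ and $\widetilde\Psi_n$ are two of them, then $\widetilde\Psi_n\Psi_n^{-1}$ is single-valued, has at most a pole at $0$, and is bounded at infinity. It and its inverse are therefore polynomials in $1/z$.

\begin{lemma}\label{lem:growth}
Uniformly for regular $(\theta,a)$, $|z|\ge1$ and $|\arg z-\theta|\le\frac\pi4$,
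\begin{equation}\label{row}
|\gamma_j^*\Psi_n(z)^{-1}|\le C|z|^{\beta_n}|\e^{zf_j}| .
\end{equation}
Uniformly for $a\in A$ and $|z|\ge1$,
\begin{equation}\label{growth}
|\Psi_n(z)|\le C\max_{j\in n}|\e^{-zf_j}|,\qquad |\Psi_n(z)^{-1}|\le C|z|^{\beta_n}\max_{j\in n}|\e^{zf_j}| .
\end{equation}
\end{lemma}

\begin{proof}
In a fixed basis of $V_n$ put
\begin{equation}\label{Delta}
\Delta=z^{\beta_n}\exp\Big(z\sum_{j\in n}f_j\Big)\det\Psi_n .
\end{equation}
Then $1/\Delta$ is holomorphic in $a\in A$, and $\Delta=\pm\det S^\theta$ at regular pairs. By (C3) and Lemma \ref{lem:max}, $1/\Delta$ is uniformly bounded for $|z|\ge1$. The matrix with columns $\e^{zf_j}\Psi_n\gamma_j$ is bounded by (C4), and its determinant is $\pm z^{-\beta_n}\Delta$. Cramer's rule gives \eqref{row}. Only finitely many bases $(\gamma_j)$ occur, by Proposition \ref{prop:thimble}. Hence \eqref{growth} follows on $A^\circ$ from (C4) and \eqref{row}, and on $A$ by continuity.
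\end{proof}

The last lemma is the form of the Cauchy--Heine formula that we need.

\begin{lemma}\label{lem:CH}
Let $\tau_l$ be any increasing sequence with $\tau_{l+L}=\tau_l+2\pi$. Let $Q^l$ be holomorphic on the Riemann surface of the logarithm, with $Q^{l+L}(z\e^{2\pi\i})=Q^l(z)$. Suppose that $Q^l$ is bounded at infinity in $\tau_{l-1}\le\arg z\le\tau_l$, and is $\OO(|z|^{-\sigma})$ at $0$ in every sector. Suppose also that $W_l=Q^l-Q^{l+1}$ decays exponentially in a sector about $\arg z=\tau_l$. Then there are constants $p_r$ such that, for all integers $N\ge0$ with $N>\sigma$ and for $\tau_{l-1}<\arg z<\tau_l$,
\[
Q^l(z)=\sum_{r=0}^{N-1}\frac{p_r}{z^r}+\frac{z^{-N}}{2\pi\i}\sum_{h=1}^L\int_0^{\infty\e^{\i\tau_h}}\frac{u^{N-1}W_h(u)}{1-u/z}\,\d u,
\qquad
p_N=\frac1{2\pi\i}\sum_{h=1}^L\int_0^{\infty\e^{\i\tau_h}}u^{N-1}W_h(u)\,\d u .
\]
\end{lemma}

\begin{proof}
Call the last term of the first formula $H_N$. By Plemelj's formula it has the same jumps as the function equal to $Q^l$ in the $l$th sector. Their difference is therefore holomorphic and single-valued for $z\ne0$. Turning the two bounding rays of a sector slightly outwards, we may keep $|1-u/z|$ bounded below in the closed sector. Then $H_N=\OO(|z|^{-N})$ at infinity, and $H_N=o(|z|^{-N})$ at $0$ by dominated convergence. The difference is thus a polynomial in $1/z$ of degree less than $N$. Its coefficients are asymptotic coefficients of $Q^l$, so they do not depend on $N$. Finally $p_N=z^N(H_N-H_{N+1})$.
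\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon>0$ and $a\in A^\circ$. Choose $\theta$ within $\varepsilon$ of $\theta_l$, in the same interval of clear directions, such that $(\theta,a)$ is regular. Near $a$ we have
\begin{equation}\label{TS}
P_n^l=P_n^\theta=\left(z^{b_j}\e^{zf_j}I(z;\sP_j)\right)_{j\in n}\,(S^\theta)^{-1}.
\end{equation}
By \eqref{watson} and (C3), the right-hand side is bounded near $a$ for $|z|\ge1$ and $|\arg z-\theta|\le\frac\pi2$. Lemma \ref{lem:max} now gives the uniform bound
\begin{equation}\label{Pbound}
|P_n^l(z)|\le C,\qquad |z|\ge1,\quad|\arg z-\theta_l|\le\tfrac\pi2-\varepsilon .
\end{equation}
For small $\varepsilon$ this sector contains $\tau_{l-1}$ and $\tau_l$ in its interior.

From (F1), \eqref{mono} and (C1) we obtain $P_n^{\theta+2\pi}(z\e^{2\pi\i})=P_n^\theta(z)$. From \eqref{K},
\[
P_n^l-P_n^{l+1}=\sum_{m:\ l(m,n)=l}I\,\iota_m^lK_{mn}\Psi_n^{-1}=\sum_{m:\ l(m,n)=l}P_m^l\,\Omega_{mn}.
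\]
Let $l=l(m,n)$ and $\arg u=\tau_l+\eta$, with $|\eta|$ small. By \eqref{delta}, \eqref{growth}, \eqref{Pbound} and the choice of $\nu$,
\begin{equation}\label{kernel}
|\Omega_{mn}(u)|+|P_m^l(u)\Omega_{mn}(u)|\le C\left(|u|^{-\nu}+|u|^{\beta}\right)\e^{-(\delta_{mn}-C|\eta|)|u|}.
\end{equation}
Lemma \ref{lem:CH} therefore applies, and it yields \eqref{exp} and \eqref{rem}. The $p_{n,r}$ are holomorphic in $a$ because $P_n^l$ and $R^l_{n,N}$ are.

By \eqref{rem} and \eqref{kernel}, we have $|R^l_{n,N}|\le C^{N}N!\,|z|^{-N}$ uniformly in closed subsectors of $\tau_{l-1}<\arg z<\tau_l$. We are free to take $\tau_h=(1-t)(\theta_{h+1}-\frac\pi2)+t(\theta_h+\frac\pi2)$ for any $0<t<1$. These choices cover $|\arg z-\theta_l|<\frac\pi2$. Since $\theta_l$ can be moved slightly without changing $P_n^l$, the estimate holds in a sector of opening greater than $\pi$. By Watson's theorem \cite{Ba}, $P_n^l$ is the Borel sum of its expansion. Any clear direction can be added to the sequence $\theta_l$.

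It remains to identify the coefficients in the case \eqref{canon}. The classical coefficients $\tilde p_r$ are defined by
\[
g\,\d x=G_0\,\d y,\qquad G_r=\tilde p_r\phi+v_r\cdot\nabla F,\qquad G_{r+1}=\operatorname{div}v_r,
\]
where the holomorphic vector field $v_r$ is tangent to the boundary. Fix $N$, and take $a\in A^\circ$ near $a_0$. Integration by parts on the part of $\sP_j$ near $x^{(j)}$ gives, for $\arg z=\theta$,
\[
I(z;\sP_j)=\sum_{r=0}^{N-1}\tilde p_rz^{-r}\,\Psi_n\gamma_j+\OO\left(z^{-N-b_j}\e^{-zf_j}\right).
\]
By \eqref{TS}, $\tilde p_r=p_{n,r}$ for $r<N$ at such $a$, and hence everywhere by analytic continuation.
\end{proof}

\section{Uniform hyperasymptotic iteration}\label{sec4}

We now substitute \eqref{exp} repeatedly into \eqref{rem}. A \emph{chain} of $j$ steps is a sequence of clusters $\mathbf n=(n_0,\dots,n_j)$, with $n_0=n$, in which each member is adjacent to the preceding one. Its length is $|\mathbf n|=\sum_{s=1}^j\delta_{n_sn_{s-1}}$. Suppose that a number of terms $N(\mathbf n)$ has been assigned to each chain, and write $N_s=N(n_0,\dots,n_s)$ and $l_s=l(n_s,n_{s-1})$. With $u_0=z$, define
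\begin{equation}\label{hyp}
\mathbf F_{\mathbf n}[h](z)=\frac1{(2\pi\i)^j}\int\!\cdots\!\int h(u_j)\,\Omega_{n_jn_{j-1}}(u_j)\cdots\Omega_{n_1n_0}(u_1)\prod_{s=1}^j\left(\frac{u_s}{u_{s-1}}\right)^{N_{s-1}-1}\frac{\d u_s}{u_{s-1}-u_s},
\end{equation}
and put $\mathbf F_{\mathbf n}[h]=h$ if $j=0$.

The paths are specified as follows. Let $\tau_{l-1}\le\arg z\le\tau_l$, and let $\varepsilon>0$ be small. Then $u_s$ runs from $0$ to infinity with phase $\tau_{l_s}+\omega_s\varepsilon$. We take $\omega_1=-1$ if $l_1\equiv l-1\pmod L$, and $\omega_1=1$ otherwise. For $s\ge2$ we take $\omega_s=\omega_{s-1}+1$ if $l_s=l_{s-1}$, and $\omega_s=0$ otherwise. Consecutive steps with the same $l_s$ ascend a strict partial order on $q$ clusters, so $|\omega_s|\le q$ however long the chain is. By Cauchy's theorem, \eqref{hyp} does not depend on $\varepsilon$.

The matrices $\mathbf F_{\mathbf n}[u^{-r}]$ are the \emph{uniform hyperterminants}. They are built from the comparison matrices and the integers $K_{mn}$ alone. For fixed numbers of terms they are holomorphic in $a$ across the caustic.

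\subsection{Numbers of terms and the Level $k$ expansion}

Let $r_k=r_k(a)$ be the least length of a chain of $k+1$ steps. We assume that such a chain exists, since otherwise the iteration stops with zero remainder. For a chain of $j\le k+1$ steps set
\begin{equation}\label{trunc}
N(\mathbf n)=\big\lceil\,|z|\max(0,r_k-|\mathbf n|)\,\big\rceil+(k+1-j)(\nu+1).
\end{equation}

\begin{theorem}\label{thm:hyper}
For each compact subset of $A$ there are constants $C$ and $z_0$, independent of $k$, with the following property. For $a$ in that subset, $k\ge0$, $|z|\ge z_0$ and $\tau_{l-1}\le\arg z\le\tau_l$,
\begin{equation}\label{levelk}
\Bigg|P_n^l(z)-\sum_{j=0}^k\ \sum_{\mathbf n=(n_0,\dots,n_j)}\ \sum_{r=0}^{N(\mathbf n)-1}p_{n_j,r}\,\mathbf F_{\mathbf n}[u^{-r}](z)\Bigg|\le\left(C|z|^{\beta+1}\right)^{k+1}\e^{-r_k|z|}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{kernel}, each ray in \eqref{rem} may be turned through a small angle. By analytic continuation the formula then holds between the turned rays. The choice of the $\omega_s$ ensures that $z$ lies in the sector of validity for $P_n^l$, and that $u_{s}$ lies in the sector of validity for $P^{l_s}_{n_s}$. Since $N_s>\nu$ for $s\le k$, we may apply \eqref{exp} and \eqref{rem} a total of $k+1$ times. All the integrals converge at the origin, because $N_{s-1}-N_s\ge\nu+1$. The difference in \eqref{levelk} is then the sum of $\mathbf F_{\mathbf n}\big[P^{l_{k+1}}_{n_{k+1}}\big]$ over the chains of $k+1$ steps. There are at most $q^{k+1}$ of these.

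Fix such a chain and take $\varepsilon=1/|z|$. The phases of consecutive variables differ by at least $\varepsilon$ modulo $2\pi$, so $|1-u_s/u_{s-1}|\ge\sin\varepsilon$. Put $m_s=N_{s-1}-N_s$ and $\delta_s=\delta_{n_sn_{s-1}}$. Since $N_{k+1}=0$,
\[
\prod_{s=1}^{k+1}|u_s/u_{s-1}|^{N_{s-1}}=\prod_{s=1}^{k+1}|u_s/z|^{m_s}.
\]
We use \eqref{kernel} and substitute $|u_s|=|z|t$. This bounds the contribution of the chain by
\begin{equation}\label{prod}
\prod_{s=1}^{k+1}C|z|^{\beta+1}\int_0^\infty\left(t^{m_s-\nu-1}+t^{m_s+\beta-1}\right)\e^{-y_st}\,\d t,\qquad y_s=\delta_s|z|-C .
\end{equation}
For $z_0$ large we have $y_s\ge1$.

Let $\eta_s$ be the amount by which the maximum in \eqref{trunc} decreases at step $s$. Then $0\le\eta_s\le\delta_s$, $\sum_s\eta_s=r_k$ and $\big|m_s-\eta_s|z|\big|\le\nu+2$. The $s$th integral in \eqref{prod} is a sum of two terms $\Gamma(m)y_s^{-m}$, in each of which
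\[
1\le m\le y_s+C,\qquad m\ge\eta_s|z|-C .
\]
For $m\ge1$ we have $\Gamma(m)\le\e\,(m/\e)^m$. Therefore
\[
\Gamma(m)y_s^{-m}\le\e^{1-m}(1+C/y_s)^{y_s+C}\le C\e^{-\eta_s|z|}.
\]
None of the constants depends on $k$ or on the chain. Taking the product over $s$ proves \eqref{levelk}.
\end{proof}

Only distances between different clusters enter $r_k$. In particular $r_k\ge(k+1)\delta$ on the caustic, near it, and away from it. For each fixed and sufficiently large $|z|$, the Level $k$ approximations therefore converge uniformly to $P_n^l(z)$ as $k\to\infty$.

\subsection{Late coefficients and resurgence}

Lemma \ref{lem:CH} also gives an exact formula for the coefficients with $N>\nu$:
\begin{equation}\label{late}
p_{n,N}=\frac1{2\pi\i}\sum_{m\ne n}\int_0^{\infty\e^{\i\tau_{l(m,n)}}}u^{N-1}P_m^{l(m,n)}(u)\,\Omega_{mn}(u)\,\d u .
\end{equation}
Insert \eqref{exp} with a fixed number $N'>\nu$ of terms. Its remainder is uniformly $\OO(|u|^{-N'})$ along the ray. Thus, uniformly as $N\to\infty$,
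\[
p_{n,N}=\sum_{m}\left(\sum_{r=0}^{N'-1}\frac{p_{m,r}}{2\pi\i}\int_0^{\infty\e^{\i\tau_{l(m,n)}}}u^{N-r-1}\Omega_{mn}(u)\,\d u+\OO\left(\frac{\Gamma(N-N'+\beta)}{\delta_{mn}^N}\right)\right),
\]
where $m$ runs over the adjacent clusters. The late coefficients of one uniform expansion are thereby expressed through the early coefficients of the adjacent ones. A Mellin transform of $\Omega_{mn}$ takes the place of the usual factorial over a power. For small clusters it is concentrated near $|u|=N/\delta_{mn}$. This accounts for the observation in \cite{BH93} that the late terms involve canonical integrals in which the order replaces the large parameter.

\section{Error bounds}\label{sec5}

An explicit bound can be read off from \eqref{rem}:
\begin{equation}\label{explicit}
|R^l_{n,N}(z)|\le\frac1{2\pi|z|^N}\sum_{m\ne n}\chi\left(\arg z-\tau_{l(m,n)}\right)\int_0^{\infty\e^{\i\tau_{l(m,n)}}}\left|u^{N-1}P_m^{l(m,n)}(u)\Omega_{mn}(u)\,\d u\right|,
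\end{equation}
where $\chi(\psi)=1$ if $\cos\psi\le0$, and $\chi(\psi)=|\csc\psi|$ otherwise. It holds for each component separately. Apart from $\chi$, it is the first neglected term \eqref{late} with the modulus taken inside the integrals, and so it is the uniform counterpart of the bounds in \cite{Boyd,BHNO}.

The integrand in \eqref{late} may oscillate, and then \eqref{explicit} need not have the correct exponential rate. The next theorem finds that rate. For $a\in A^\circ$ let
\[
\rho_n(a)=\min\left\{|f_i-f_j|:\ j\in n,\ i\notin n,\ \kappa_{ij}\ne0\right\},
\]
with $\rho_n=\infty$ if there is no such pair. For $a\notin A^\circ$ let $\rho_n(a)$ be the upper limit of $\rho_n(a')$ as $a'\to a$ in $A^\circ$.

\begin{theorem}\label{thm:bound}
Let $a$ lie in a compact subset of $A$, and let $\theta=\arg z$ lie in a compact set of clear directions. There is a constant $C$ such that, for all $|z|>0$ and all $N>\nu$,
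\begin{equation}\label{sharp}
\Bigg|P_n^\theta(z)-\sum_{r=0}^{N-1}\frac{p_{n,r}}{z^r}\Bigg|+\left|\frac{p_{n,N}}{z^N}\right|\le C\,\frac{\Gamma(N+\beta_n)}{(\rho_n(a)|z|)^N}.
\end{equation}
Conversely, let $a\in A^\circ$ and $\rho_n(a)<\infty$, and suppose that $g$ does not vanish at any critical point outside the cluster. Then for some $\sigma$ with $|\sigma|\le d/2$,
\begin{equation}\label{lower}
0<\limsup_{N\to\infty}\frac{\rho_n(a)^N|p_{n,N}|}{\Gamma(N+\sigma)}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Let $a\in A^\circ$. Definition \eqref{P} makes sense whenever $(\theta,a)$ is regular, whether or not $\theta$ is clear. As in \eqref{TS}, $P_n^\theta$ is bounded at infinity in $|\arg z-\theta|\le\frac\pi2$. By \eqref{cancel}, its jump $P_n^--P_n^+$ at a non-regular direction $\theta_*$ is the sum of the terms
\[
W_{ij}(u)=\kappa_{ij}\,I(u;\sP_i^-)\,(\gamma_j^+)^*\Psi_n(u)^{-1},\qquad j\in n,\quad i\notin n,\quad\e^{\i\theta_*}(f_i-f_j)>0 .
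\]
Write $\theta_{ij}$ for this direction. Proposition \ref{prop:thimble} and \eqref{row} give, in a sector about $\theta_{ij}$,
\begin{equation}\label{Wij}
|W_{ij}(u)|\le C|u|^{\beta_n}\big|\e^{-u(f_i-f_j)}\big|\quad(|u|\ge1),\qquad |W_{ij}(u)|\le C|u|^{-\nu}\quad(|u|\le1).
\end{equation}
Here $C$ is uniform, however close $a$ is to the caustic. We apply Lemma \ref{lem:CH}, taking the non-regular directions as the rays, and obtain
\begin{equation}\label{fine}
P_n^\theta(z)-\sum_{r=0}^{N-1}\frac{p_{n,r}}{z^r}=\frac{z^{-N}}{2\pi\i}\sum_{i,j}\int_0^{\infty\e^{\i\theta_{ij}}}\frac{u^{N-1}W_{ij}(u)}{1-u/z}\,\d u,
\end{equation}
together with the corresponding formula for $p_{n,N}$. The coefficients are those of Theorem \ref{thm:main}, because both sets give the expansion of $P_n^\theta$ for clear $\theta$.

No $\theta_{ij}$ is clear, so $|1-u/z|$ is bounded below for the phases in the theorem. By \eqref{Wij}, each integral with $\kappa_{ij}\ne0$ is at most $C+C\,\Gamma(N+\beta_n)\rho_n^{-N-\beta_n}$. The finite values of $\rho_n$ lie between two positive constants, and $\Gamma(N+\beta_n)\rho_n^{-N-\beta_n}\ge\int_1^\infty\e^{-\rho_nt}\,\d t$. This proves \eqref{sharp} on $A^\circ$. The left-hand side is continuous in $a$, so the bound extends to $A$ along a sequence that realises the upper limit.

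For the converse, note from \eqref{PL} that the limit of $S^\theta$ does not depend on $\theta$. Let $e_j$, $j\in n$, be the rows of its inverse. They are linearly independent. On the ray $\theta_{ij}$,
\[
W_{ij}(u)=\kappa_{ij}\,u^{b_j-b_i}\e^{-u(f_i-f_j)}\left(t_ie_j+o(1)\right)\qquad(u\to\infty),
\]
and hence
\[
p_{n,N}=\frac1{2\pi\i}\sum_{i,j}\kappa_{ij}\left(t_ie_j+o(1)\right)\frac{\Gamma(N+b_j-b_i)}{(f_i-f_j)^{N+b_j-b_i}}\qquad(N\to\infty).
\]
Among the pairs attaining $\rho_n$, keep those for which $b_j-b_i$ takes its largest value $\sigma$. Then
\[
\frac{\rho_n^N\,p_{n,N}}{\Gamma(N+\sigma)}=\sum_je_j\sum_ic_{ij}\e^{\i N\theta_{ij}}+o(1),\qquad c_{ij}\ne0,
\]
where the sums run over the pairs that were kept. For fixed $j$ their phases $\theta_{ij}$ are distinct modulo $2\pi$, since the $f_i$ are distinct and equidistant from $f_j$. The mean square over $N$ of the inner sum is therefore $\sum_i|c_{ij}|^2$. This is positive for some $j$, which proves \eqref{lower}.
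\end{proof}

Truncation at $N=\lfloor\rho_n|z|\rfloor$ leaves an error $\OO(|z|^{\beta_n-1/2}\e^{-\rho_n|z|})$, uniformly. By \eqref{decomp}, the resulting error in the contribution of the cluster is at most this quantity times $|\Psi_n\gamma^{(n)}|$. The differences between critical values in the same cluster do not enter the rate.

\section{Example 1: A saddle of arbitrary order}\label{sec6}

Let $d=1$ and let $Y$ be a single point. Suppose that for $a=a_0$ the phase has a zero of order $\omega$ at this point, and that no other critical value is zero. This is the setting of \cite{BHNO}, in which a semi-infinite contour starts at a degenerate saddle.

Here $F_0=y^\omega$. The $\omega$ paths of steepest descent $\gamma^{[k]}$, $0\le k<\omega$, form a basis of $V_n$, and at $a_0$ the components of \eqref{canon} are
\[
\big(\Psi_n(z)\gamma^{[k]}\big)_\alpha=\omega^{-1}\Gamma(\alpha/\omega)\,\e^{2\pi\i k\alpha/\omega}z^{-\alpha/\omega},\qquad\alpha=1,\dots,\omega .
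\]
The components of $P_n$ are thus the $\omega$ subseries of the expansion in powers of $z^{-1/\omega}$. For $\gamma=\gamma^{[0]}$, with dual basis vector $\gamma^*$, we find
\[
\gamma^*\Psi_n(u)^{-1}\Psi_n(z)\gamma=\frac1\omega\sum_{\alpha=1}^\omega\left(\frac uz\right)^{\alpha/\omega}=\frac{u^{1/\omega}}{\omega z}\,\frac{z-u}{z^{1/\omega}-u^{1/\omega}} .
\]
Suppose that $\gamma$ runs into another saddle when $\theta=\tau$, and that $(\iota_n^--\iota_n^+)\gamma=\sC_m$, a doubly infinite contour through that saddle. By \eqref{rem}, the resulting contribution to $R^l_{n,N}\Psi_n\gamma$ is
\[
\frac{z^{-N}}{2\pi\i\,\omega}\int_0^{\infty\e^{\i\tau}}\frac{u^{N-1+1/\omega}}{z^{1/\omega}-u^{1/\omega}}\,I(u;\sC_m)\,\d u .
\]
The other paths give terms of the same form on the other sheets of $u^{1/\omega}$. After multiplication by the normalising factor $\omega z^{1/\omega}$, this is the remainder of \cite{BHNO} after $\omega N$ terms. Theorem \ref{thm:main} continues to hold when the saddle splits and moves away from the endpoint.

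\section{Example 2: Pearcey near the caustic}\label{sec7}

Take $X=\CC$, $Y=\emptyset$, $g=1$ and
\[
f(x;a)=\tfrac13x^3-\tfrac14x^4-ax .
\]
At $a=0$ this is a rescaled Pearcey integral on its caustic, with a double saddle at $0$ and a simple saddle at $1$. For $0<a<\frac2{27}$ there are three real saddles $x^{(1)}<x^{(2)}<x^{(3)}$, and $f_2<f_1<f_3$. The first two form one cluster, and the third forms another. The normal form is
\[
F=\tfrac13y^3-\zeta y+c,\qquad c=\tfrac12(f_1+f_2),\qquad\tfrac43\zeta^{3/2}=f_1-f_2 .
\]
We take for $A$ a thin neighbourhood of $[0,a_1]$, with any $a_1<\frac2{27}$. Then Proposition \ref{prop:canon} applies, and
\[
\Psi_1(z)\gamma=2\pi\i\,\e^{-zc}\left(z^{-1/3}w_\gamma(z^{2/3}\zeta),\ z^{-2/3}w_\gamma'(z^{2/3}\zeta)\right)^T .
\]
At $\theta=0$, the cycle from $\infty\e^{-2\pi\i/3}$ to $\infty\e^{2\pi\i/3}$ has $w_\gamma=\Ai$. The cycle from $\infty\e^{2\pi\i/3}$ to $+\infty$ has $w_\gamma=(\Bi-\i\Ai)/(2\i)$.

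We compute $K_{21}$ at $a=0$. Of the three steepest paths from the origin, only the positive real one meets $x=1$ at $\theta=0$. It turns upwards for $\theta<0$ and downwards for $\theta>0$. Orient $\sP_3$ upwards. Then $K_{21}$ is $0$ on the first cycle and $1$ on the second. By the Wronskian relation, $K_{21}\gamma=2\pi\i(\Ai w_\gamma'-\Ai'w_\gamma)$, and so
\[
K_{21}\Psi_1(u)^{-1}=\e^{uc}\left(-u^{1/3}\Ai'(u^{2/3}\zeta),\ u^{2/3}\Ai(u^{2/3}\zeta)\right).
\]
The two series in \eqref{airy} therefore have the exact remainders
\begin{equation}\label{pearcey}
R_{1,N}(z)=\frac{z^{-N}}{2\pi\i}\int_0^\infty\frac{u^{N-1}\e^{uc}I(u;\sP_3)}{1-u/z}\left(-u^{1/3}\Ai'(u^{2/3}\zeta),\ u^{2/3}\Ai(u^{2/3}\zeta)\right)\d u
\end{equation}
for $0<\arg z<2\pi$. At the origin $I=\OO(|z|^{-1/4})$ and $\Psi_1^{-1}=\OO(|z|^{1/3})$, so by Lemma \ref{lem:CH} the formula holds for all $N\ge0$.

For real $a$, let $x(s)$ be the point on the upper half of $\sP_3$ at which $f=s$. Since $f\le f_3$ on the real line, $\im x(s)>0$ for $s>f_3$. Thus
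\[
-\i\,I(u;\sP_3)=2u\int_{f_3}^\infty\e^{-us}\im x(s)\,\d s>0 .
\]
Also $\Ai>0$ and $\Ai'<0$ on $[0,\infty)$, so nothing is lost by taking the modulus inside the integral in \eqref{explicit}. For $0\le a<\frac2{27}$ and all $N\ge0$, \emph{the coefficients $A_N$ and $B_N$ are positive, and the remainder of each series is at most $\chi(\arg z)$ times its first neglected term in modulus.} The factor is $1$ for $\frac\pi2\le\arg z\le\frac{3\pi}2$, which includes the oscillatory directions.

As a check, at $a=0$ the integral for the coefficients reduces to a beta integral, and gives
\[
A_N=3^N\left(\frac34\right)^{3N}\frac{\Gamma(4N+\frac13)}{(3N)!\,\Gamma(\frac13)},\qquad A_0=1,\quad A_1=\frac{35}{48}.
\]
The same values follow from Lagrange inversion of $y=x(1-\frac34x)^{1/3}$ and integration by parts. For $a>0$ the integrand in \eqref{pearcey} decays at the rate $f_3-f_2$. Hence $\rho_1=f_3-f_2$, although $f_1$ is nearer to $f_3$.

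\section{Discussion}\label{sec8}

We have obtained the exact remainder \eqref{rem}, the uniform hyperasymptotic expansion \eqref{levelk}, the formula \eqref{late} for the coefficients, and the bounds \eqref{explicit} and \eqref{sharp}. The only global information needed is the set of integer matrices $K_{mn}$. Since these are constant on $A$, they may be found from the Stokes constants at a single non-degenerate parameter value, where methods such as those of \cite{CF} apply. Any compact set of parameters in a domain satisfying (A1) and (A2) is covered by finitely many neighbourhoods of the kind we have used.

We have not treated transcendental phases, non-isolated critical points, critical points at infinity, or poles of the amplitude that coalesce with saddles. The constants in \eqref{levelk} and \eqref{sharp} are not explicit, in contrast to \eqref{explicit}. For numerical work it would be useful to have an efficient algorithm for the hyperterminants \eqref{hyp}.

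\appendix

\section{Uniform bounds for thimble integrals}\label{appA}

We prove Proposition \ref{prop:thimble}, using two results on semialgebraic families. The first is Hardt's theorem \cite[\S9.3]{BCR}: the base of a semialgebraic family of pairs of sets is a finite union of semialgebraic pieces, over each of which the family is semialgebraically trivial. The second follows from the Cauchy--Crofton formula \cite{YC}: if the members of a semialgebraic family have dimension at most $d$ and lie in a fixed ball, then their $d$-dimensional volumes are bounded.

We may suppose that $a$ lies in a closed ball and $\theta$ in a closed interval of length less than $2\pi$. The triples $\xi=(\e^{\i\theta},a,f_j)$ with $(\theta,a)$ regular form a semialgebraic set, which has finitely many connected components. On each component $\sP_j$ and $\gamma_j$ are constant up to sign. They therefore take finitely many values. So do the $\kappa_{ij}$, which are entries of the transition matrices between the resulting bases.

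Choose $T$ so that every $D_n$ lies in $|s|<T$, and take $R$ from (A1). Let $s_\xi$ be the point at which the ray $f_j+\e^{-\i\theta}[0,\infty)$ meets $|s|=T$. Put
\[
X_\xi=\{x:\ \lambda(x)\le R,\ f(x;a)\in[f_j,s_\xi]\},\qquad Y_\xi=X_\xi\cap\left(Y\cup f^{-1}(s_\xi)\right).
\]
There is just one critical point over the segment, and it is non-degenerate. Hence $H_d(X_\xi,Y_\xi)$ is infinite cyclic, and is generated by the truncated thimble.

Apply Hardt's theorem to this family. On each piece, triangulate one pair, choose a simplicial generator of its homology, and transport it by the trivialisation. Up to sign, we obtain a representative of the truncated thimble as a fixed integer combination of semialgebraic simplices. These belong to finitely many semialgebraic families in the compact set $\lambda\le R$, so their volumes are bounded independently of $\xi$. On $X_\xi$ the amplitude is bounded and $|\e^{-zf}|\le|\e^{-zf_j}|$. The truncated thimble therefore contributes at most $C|\e^{-zf_j}|$.

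The rest of the thimble contributes $\int_{s_\xi}^{\infty\e^{-\i\theta}}\e^{-zs}J(s)\,\d s$. Only finitely many periods $J$ occur, and by (F1) they have uniform polynomial growth on $|s|\ge T$. Since $\re(z\e^{-\i\theta})\ge\sin\varepsilon$, this part is at most $C|\e^{-zs_\xi}|\le C|\e^{-zf_j}|$. \qed

\section{The canonical integrals}\label{appB}

We prove Proposition \ref{prop:canon}. The family $F$ satisfies (A1)--(A3), with a single cluster, on any ball of parameters $\zeta$. Face by face, the critical values of $F(\,\cdot\,;\zeta(a))$ are the $f_j$ with $j\in n$. This holds near $a_0$ by \eqref{versal}, and on $A$ by the identity theorem.

For $a$ near $a_0$, the cycles of $F$ are represented in a Milnor ball over a small disc, and \eqref{versal} carries them into $V_n$. This map commutes with the monodromy. It takes the thimble of $F$ over any arc from $f_j$ to $\partial D_n$, lying in $D_n$ and avoiding the other critical values, to the thimble of $f$ over the same arc. In particular it is an isomorphism. The correspondence of thimbles persists as $a$ moves in $A^\circ$, since the arcs can be carried along by an isotopy of $D_n$. As $A^\circ$ is connected, it holds at all regular pairs.

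Now apply (F1), (F2) and Proposition \ref{prop:thimble} to $F$. They give (C1), (C4), the bound on $\Psi_n$ in (C2), and the existence of the limit in (C3). All the remaining assertions follow once we show that the function $\Delta(z;\zeta)$ in \eqref{Delta} is a non-zero constant.

Let $w_k$ be the weight of $y_k$, let $w=\sum_kw_k$, and let $q_\alpha<1$ be the weight of $\phi_\alpha$. The algebra \eqref{alg} is a graded complete intersection, so the $q_\alpha$ are symmetric about $\frac12(d-2w+cw_1)$. If $c=1$, the weighted B\'ezout formula shows that $\mu_nw_1$ of the critical points belong to the boundary. Hence
\[
\sum_\alpha(q_\alpha+w)=\tfrac12\mu_n(d+cw_1)=\beta_n .
\]
For $t>0$ write $t\cdot\zeta=(t^{1-q_\alpha}\zeta_\alpha)$. Rescaling $y$ in \eqref{canon} now gives $\Delta(z/t;t\cdot\zeta)=\Delta(z;\zeta)$. Taking $t=|z|$, we see that $\Delta(z;\zeta)$ is bounded as $z\to0$, and that it tends to $\Delta(1;0)$ along the positive axis.

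The square $\Delta^2$ is single-valued in $z$, because $\det M_n=\pm1$ and $2\beta_n$ is an integer. If the critical values of $F$ are distinct, $\Delta^2$ is also bounded at infinity by (F2), and so it equals $\Delta(1;0)^2$ by Liouville's theorem. By continuity this is true for all $\zeta$. For distinct critical values, the limit of $\Delta$ at infinity is a non-zero multiple of $\det(\phi_\alpha(y^{(j)}))$, where the $y^{(j)}$ are the critical points. For small $\zeta$ the $\phi_\alpha$ remain a basis of the deformed algebra \eqref{alg}, which is then the algebra of functions on these points. The determinant is therefore not zero. \qed

\section{Comparison matrices for arbitrary singularities}\label{appC}

We prove Proposition \ref{prop:exist}. The gluing in Steps 2 and 3 is a version, with parameters, of classical constructions of Malgrange, Sibuya and Birkhoff; see \cite{Si}. Fix $n$ and $a_0$. We shrink $A$ to a smaller ball about $a_0$ whenever necessary. Choose $\varepsilon>0$ so that each sector $\Sigma_l=\{|\arg z-\theta_l|\le\frac\pi2-2\varepsilon\}$ contains $\tau_{l-1}$ and $\tau_l$ in its interior. For $a\in A^\circ$, let $\theta'$ denote a direction within $\varepsilon$ of $\theta_l$, in the same interval of clear directions, with $(\theta',a)$ regular.

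\medskip\noindent\emph{Step 1: Sectorial matrices.}
For each face $E$, choose polynomials $\phi_{E,\alpha}$ that form a basis of the direct sum of the local Jacobian algebras of $f(\,\cdot\,;a_0)|_E$ at the points of the cluster. There are $\mu_n$ of them altogether. Let $\partial_E$ be the iterated boundary map from $V$ to the corresponding group for $E$. It takes $\sP_j$ to the thimble of $x^{(j)}$ in $E$, up to sign, if $x^{(j)}\in E$, and to zero otherwise. Define a square matrix $\Phi^l$ by
\[
(\Phi^l(z)\gamma)_{E,\alpha}=z^{-\operatorname{codim}E}\int_{\partial_E\iota_n^l\gamma}\e^{-zf}\phi_{E,\alpha}\,\d x_E ,
\]
where $x_E$ are affine coordinates on $E$. Then $\Phi^{l+L}(z\e^{2\pi\i})=\Phi^l(z)M_n$.

For $a\in A^\circ$, apply (F2) on each face. The matrix with columns $z^{b_j}\e^{zf_j}\Phi^l\gamma_j(\theta',a)$ equals $S_\infty+\OO(1/z)$ in $\Sigma_l$, where $S_\infty$ does not depend on $l$ and is block triangular with respect to the faces. The diagonal block $S_E$ satisfies
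\[
S_ES_E^T=(2\pi)^{\dim E}\sum_j\frac{\phi_E(x^{(j)})\phi_E(x^{(j)})^T}{\det(f|_E)''(x^{(j)})},
\]
with the sum over the critical points of $f|_E$ in the cluster. This sum is the Gram matrix of the Grothendieck residue pairing. It extends holomorphically to $A$, and it is invertible at $a_0$ by the local duality theorem \cite[Ch.~5]{GH}. Thus $(\det S_\infty)^2$ is holomorphic and non-zero near $a_0$. Apply Lemma \ref{lem:max} to
\[
z\left[\Big(z^{\beta_n}\e^{z\sum_{j\in n}f_j}\det\Phi^l\Big)^2-(\det S_\infty)^2\right].
\]
It follows that $\Phi^l$ is invertible in $\Sigma_l$ for all $a$ near $a_0$, once $|z|$ exceeds a fixed number.

\medskip\noindent\emph{Step 2: Gluing.}
In a thin sector about $\tau_l$ put $U_l=\Phi^{l+1}(\Phi^l)^{-1}-1$. By \eqref{K}, the difference $\Phi^{l+1}-\Phi^l$ involves only the thimbles of clusters $m$ with $l(m,n)\equiv l\pmod L$. By Step 1 and \eqref{delta}, the functions $\e^{\delta|z|/2}U_l$ are locally bounded on $A^\circ$. By Lemma \ref{lem:max} they are uniformly bounded.

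Define a smooth matrix $Z$ for large $|z|$ as follows. Between the thin sectors, $Z=\Phi^l$. In the sector about $\tau_l$, $Z=(1+h(\arg z)U_l)\Phi^l$, where $h$ rises smoothly from $0$ to $1$. Then $B=(\bar\partial Z)Z^{-1}$ is single-valued, holomorphic in $a$, and uniformly $\OO(\e^{-\delta|z|/2})$. For large $z_1$ the equation
\[
G(z)=1-\frac1\pi\iint_{|u|>z_1}\frac{G(u)B(u)}{z-u}\,\d(\re u)\,\d(\im u)
\]
has an integral operator of norm at most $\frac14$ on bounded continuous matrices. Its Neumann series gives a solution that is holomorphic in $a$, satisfies $|G-1|\le\frac13$, and tends to $1$ at infinity. Since $\bar\partial G=-GB$, the matrix $\Xi=GZ$ is holomorphic and invertible for $|z|>z_1$. It satisfies $\Xi(z\e^{2\pi\i})=\Xi(z)M_n$.

\medskip\noindent\emph{Step 3: Continuation to the origin.}
Choose $\Lambda$ with $\e^{2\pi\i\Lambda}=M_n$, so that $\Xi z^{-\Lambda}$ is single-valued. Fix a circle $|z|=z_2>z_1$. By Birkhoff's factorisation theorem \cite{CG},
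\[
\Xi(z;a_0)z^{-\Lambda}=H_\infty(z)H_0(z).
\]
Here $H_\infty$ is holomorphic and invertible on and outside the circle, including infinity. The matrix $H_0$ and its inverse are holomorphic on and inside the circle, except for a possible pole at $0$.

For $a$ near $a_0$, the matrix $H_\infty^{-1}\Xi z^{-\Lambda}H_0^{-1}$ is close to $1$ in the Wiener algebra of the circle. It therefore factorises as $H_-H_+$, with $H_-$ holomorphic and invertible outside the circle, including infinity, and $H_+$ holomorphic and invertible inside \cite{CG}. The factors are obtained from Neumann series, and so they are holomorphic in $a$. Set
\[
\Psi_n=(H_\infty H_-)^{-1}\,\Xi\quad(|z|\ge z_2),\qquad\Psi_n=H_+H_0\,z^\Lambda\quad(|z|\le z_2).
\]
The two definitions agree on the circle. Thus $\Psi_n$ is holomorphic and invertible, and it satisfies (C1) and (C2).

\medskip\noindent\emph{Step 4: Behaviour at infinity.}
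For $\tau_{l-1}\le\arg z\le\tau_l$ we have $\Psi_n=(G_\infty(a)+o(1))\Phi^l$ uniformly, where $G_\infty$ is invertible and independent of $l$. By Step 1, $S^{\theta'}$ tends to $G_\infty S_\infty$ in this sector. By Proposition \ref{prop:thimble}, applied on each face, $\e^{zf_j}\Psi_n\gamma_j(\theta',a)$ is uniformly bounded there for $|z|\ge1$.

Now let $(\theta,a)$ be regular, with $|\arg z-\theta|\le\frac\pi2$. Every non-regular direction between $\theta'$ and $\theta$ is at distance less than $\frac\pi2$ from $\arg z$. Across it, \eqref{PL} reads
\[
\e^{zf_j}\gamma_j^+=\e^{zf_j}\gamma_j^--\sum_{i\in n}\kappa_{ij}\,\e^{-z(f_i-f_j)}\,\e^{zf_i}\gamma_i^- ,\qquad\re\big(z(f_i-f_j)\big)>0 .
\]
The number of these directions and the integers $\kappa_{ij}$ are uniformly bounded, and this proves (C4). For fixed $\theta$, and parameters near $a$, the factors $\e^{-z(f_i-f_j)}$ decay exponentially. Hence $S^\theta$ has the same limit as $S^{\theta'}$, and this proves (C3). \qed

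\end{document}
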